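\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Smooth Algebras of Finite Gelfand-Kirillov Dimension are Built from Points and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Leavitt path algebra of polynomial growth has a finite series of ideals with one layer for each sink and each cycle of its digraph. We show that the existence of such a series follows from formal smoothness alone. Over an algebraically closed field, a finitely generated formally smooth algebra has finite Gelfand-Kirillov dimension if and only if it has a finite series of ideals in which each layer is generated by an idempotent whose corner is the coordinate ring of a point or of a smooth affine curve. We classify the simple modules and the prime ideals of all these algebras, and we prove that the number of points and the isomorphism types of the curves are Morita invariants. In particular, the only simple algebras among them are the matrix algebras.
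\end{abstract}

\section{Introduction}

Much of what is known about Leavitt path algebras of polynomial growth comes from one picture: the algebra is assembled in finitely many steps from the ground field and the Laurent polynomial ring. This paper shows that the same picture describes every smooth noncommutative affine space of polynomial growth.

The Leavitt path algebra $L(\Gamma)$ of a digraph $\Gamma$ was introduced in \cite{aa} and \cite{amp}. For finite $\Gamma$, Alahmadi, Alsulami, Jain and Zelmanov showed that $L(\Gamma)$ has polynomial growth exactly when the cycles of $\Gamma$ are pairwise disjoint, and they found a finite chain of ideals with layers made of matrix algebras over $\F$ and $\F[x,x^{-1}]$ \cite{aajz12,aajz13}. Ara and Rangaswamy determined the simple modules \cite{ar}. Ko\c{c} and \"Ozayd\i n refined the chain, recovered the sinks and the cycles from the module category, and classified the algebras of Gelfand-Kirillov dimension less than 4 up to Morita equivalence \cite{ko}. The proofs rely on the digraph and on bases of paths, as does the computation of growth for weighted digraphs in \cite{pr}.

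Leavitt path algebras of finite digraphs are smooth algebras in the sense of Schelter \cite{sch} and Cuntz and Quillen \cite{cq}. Kontsevich and Rosenberg \cite{kr} take these algebras as the coordinate rings of smooth noncommutative spaces; see also \cite{lb}. The definition is homological and provides no digraph, grading or normal form. For group algebras the structure is known by the theorems of Stallings \cite{st} and Dunwoody \cite{du}. In Gelfand-Kirillov dimension one there is a polynomial identity \cite{ssw}. In higher dimensions a smooth algebra need be neither Noetherian nor PI, as the Jacobson algebra $\F\langle x,y\rangle/(1-xy)$ shows.

Our main result, Theorem \ref{main}, says that every smooth algebra of subexponential growth has a finite series of ideals whose layers are points and smooth affine curves, and that every smooth algebra with such a series has polynomial growth. Sinks are the points of this series, and cycles are copies of the curve $\mathbb{A}^1\setminus\{0\}$.

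In Section 2 we use smoothness to cut long elements into two shorter pieces, in the manner of Fox derivatives. Section 3 contains the main argument. It takes place in the algebra of operators which commute with right multiplication up to finite rank. Algebras of this kind are used by Efimov \cite{ef} to describe a neighborhood of infinity, and the related notion of the ends of an algebra is due to Elek and Samet-Vaillant \cite{es}. We show that in a suitable quotient, subexponential growth forces cuts to have boundedly many terms. Narrow cuts are familiar from the theory of ends of groups, and we compare elements in the manner of Cuntz \cite{cu}.

In Section 4 we identify the bottom layer and prove the main theorem. In Section 5 we classify the simple modules (Theorem \ref{simples}) and prove a Jordan-H\"older theorem which makes the layers Morita invariants (Theorem \ref{JH}).

\section{Preliminaries}

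\subsection{Smooth Algebras}

Throughout, $\F$ is an algebraically closed field of any characteristic. Algebras are associative with 1, unadorned tensor products are over $\F$, and modules are right modules unless stated otherwise.

Let $V$ be a finite dimensional generating subspace of an algebra $R$, with $1\in V$. Put $R_n:=V^n$ for $n\ge0$ and $R_n:=0$ for $n<0$. The \textit{length} $|r|$ of $r\neq 0$ is the least $n$ with $r\in R_n$, and $|0|:=-\infty$. The algebra has \textit{polynomial growth}, that is, finite Gelfand-Kirillov dimension, if $\dim R_n$ is bounded by a polynomial. It has \textit{subexponential growth} if $\lim(\dim R_n)^{1/n}\le1$. Neither property depends on $V$, and both pass to quotients.

We call $R$ \textbf{smooth} if it is finitely generated and the kernel $\Omega$ of the multiplication $R\ot R\to R$ is a projective $R$-bimodule. The second condition is known as \textit{formal smoothness} or \textit{quasi-freeness}. It holds if and only if homomorphisms from $R$ lift modulo nilpotent ideals \cite{cq}. Tensoring a module with
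\begin{equation}\label{res}
0\longrightarrow\Omega\longrightarrow R\ot R\longrightarrow R\longrightarrow0
\end{equation}
shows that smooth algebras are hereditary.

Path algebras of finite digraphs and coordinate rings of smooth affine curves are smooth. The class is closed under finite products, free products and tensor algebras of finitely generated projective bimodules \cite{cq}. By the lifting property it is also closed under universally inverting finitely many maps between finitely generated projective modules. In particular $L(\Gamma)$ is smooth for finite $\Gamma$, because the Cuntz-Krieger relations invert the row of arrows starting at each non-sink.

\subsection{Point-Curve Series}

A \textbf{point-curve series} of an algebra $R$ is a chain of ideals
$$0=I_0\subset I_1\subset\cdots\subset I_m=R$$
such that each $I_i/I_{i-1}$ is generated by an idempotent $e_i$ of $R/I_{i-1}$ with
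$$e_i(R/I_{i-1})e_i\cong\F[X_i],$$
where $X_i$ is a point or an irreducible smooth affine curve. The varieties $X_i$ are the \textbf{layers} of the series.

\begin{example}\label{lpa}
Let $\Gamma$ be a finite digraph with pairwise disjoint cycles. List its sinks and cycles so that each comes after all the others it leads to, and choose a vertex $e_i$ on the $i$th one. Modulo the ideal generated by $e_1,\dots,e_{i-1}$, the vertex $e_i$ is a sink or lies on a cycle with no exit. Its corner is then $\F$ or $\F[x,x^{-1}]$ by \cite[Section 2]{ko}. So $L(\Gamma)$ has a point-curve series with one point for each sink and one $\mathbb{A}^1\setminus\{0\}$ for each cycle.
\end{example}

\begin{example}\label{toeplitz}
Let $p$ be a point of a smooth affine curve $X$ whose maximal ideal is generated by one function $z$. Place $\F[X]$ at a vertex $v$ and $\F$ at a vertex $w$. Adjoin an arrow $f=vfw$ and elements $z^*=vz^*v$, $f^*=wf^*v$ subject to
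$$z^*z=v,\quad f^*f=w,\quad z^*f=0=f^*z,\quad zz^*+ff^*=v .$$
The resulting algebra $R$ is smooth, and $w\ne0$ because $R$ acts on $\F[X]\oplus\F$. Writing $a\in\F[X]$ as $a(p)+za'$, we see that $wR$ is spanned by $w$ and the $f^*(z^*)^n$. Hence $wRw=\F w$, while $R/RwR=\F[X\setminus\{p\}]$. When $X=\mathbb{A}^1$ this is the Jacobson algebra, but $X$ can have any genus.
\end{example}

\subsection{Connections and Cuts}

From here through Section 4, $R$ is a nonzero smooth algebra. This subsection is valid over any field.

The bimodule map
$$\partial:R\ot V\ot R\longrightarrow\Omega,\qquad u\ot v\ot w\mapsto uv\ot w-u\ot vw$$
is onto, so it splits. Hence there is a derivation $\nabla:R\to R\ot V\ot R$ with $\partial\nabla r=r\ot1-1\ot r$. We call $\nabla$ a \textbf{connection}. Conversely, a connection splits $\partial$, because derivations correspond to bimodule maps from $\Omega$. Fix $\nabla$ and $c\ge0$ with $\nabla V\subseteq R_c\ot V\ot R_c$. By the Leibniz rule
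$$\nabla R_n\subseteq\sum_{i+j=n-1}R_{i+c}\ot V\ot R_{j+c}.$$

For a linear functional $\xi$ on $R\ot V$ let $D_\xi:=(\xi\ot 1)\nabla:R\to R$. We say that $\xi$ has \textbf{depth} $\ge m$ if it vanishes on $R_{m-1}\ot V$. Every $\xi$ has depth $\ge0$, and
\begin{equation}\label{depth}
D_\xi(R_n)\subseteq R_{n-m+2c}\qquad\text{if $\xi$ has depth $\ge m$.}
\end{equation}
We identify each element of $R$ with the operator of left multiplication by it.

\begin{fact}\label{cut}
(i) For a linear map $\pi:R\to R$ put $\kappa(u\ot v):=\pi(uv)-\pi(u)v$. Write $\kappa=\sum x_i\xi_i$, where the $x_i$ form a basis of a subspace containing the image of $\kappa$. Then for every $r\in R$ almost all $D_{\xi_i}(r)$ vanish, and
$$\pi(r)=\pi(1)r+\sum x_iD_{\xi_i}(r).$$
(ii) For each $n\ge0$ there are a finite row $\mathbf{x}_n$ of elements of $R_{n+1}$ and a column $\mathbf{y}_n$ of operators $D_\xi$, with each $\xi$ of depth $\ge n$, such that $1-\mathbf{x}_n\mathbf{y}_n$ has finite rank.
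\end{fact}

\begin{proof}
For (i), apply $u\ot w\mapsto\pi(u)w$ to $\partial\nabla r=r\ot1-1\ot r$. For (ii), let $\pi$ be a projection onto $R_n$. Then $\pi(1)=1$, and $\kappa$ has values in $R_{n+1}$ and vanishes on $R_{n-1}\ot V$.
\end{proof}

\begin{lemma}\label{inverse}
Let $a\in R$.\\
(i) There are an idempotent $p\in R$ and a finite sum $g=z+\sum z_iD_{\xi_i}$, with $z,z_i\in R$, such that $ap=a$ and $g(ar)=pr$ for all $r\in R$.\\
(ii) Suppose $0\ne a\in eRe$, where $e$ is an idempotent and $eRe$ has no idempotents other than $0$ and $e$. Then we may take $p=e$. In particular such a corner is a domain.
\end{lemma}

\begin{proof}
(i) Use Fact \ref{cut}(i) with $\pi$ a projection onto $aR$ and $\{x_i\}$ a basis of $aR$. Each $\xi_i$ vanishes on $aR\ot V$, so $D_{\xi_i}(ar)=D_{\xi_i}(a)r$. Keep the finitely many $i$ with $D_{\xi_i}(a)\neq0$, and write $\pi(1)=az$ and $x_i=az_i$. The resulting $g$ satisfies $ag(ar)=ar$ and $g(ar)=pr$, where $p:=g(a)$. Thus $ap=a$ and $p^2=g(ap)=p$.

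(ii) We have $pe=g(ae)=p$, so $ep$ is an idempotent of $eRe$. It is nonzero since $aep=a$. Hence $ep=e$, and we replace $g$ by $eg$.
\end{proof}

\subsection{Idempotent Ideals}

\begin{proposition}\label{idem}
Let $I=I^2$ be an ideal of $R$ and let $U:=I\cap R_{2c+2}$.\\
(i) $R/I$ is smooth.\\
(ii) For $n\geq 0$, the space $I\cap R_n$ is contained in both $R_{(2c+2)n}UR_{n+2c}$ and $R_{n+2c}UR_{(2c+2)n}$.\\
(iii) Idempotent ideals of $R$ satisfy the ascending and the descending chain conditions.
\end{proposition}

\begin{proof}
(i) Since $I=I^2$ we have $\nabla I\subseteq I\ot V\ot R+R\ot V\ot I$, so $\nabla$ induces a connection on $R/I$.

(ii) We may assume $I\ne R$. Let $\pi$ be a projection which vanishes on $I$ and whose image is a complement of $I\cap R_{2c+1}$ in $R_{2c+1}$ containing 1. Then $\kappa$ has values in $R_{2c+2}$, vanishes on $I\ot V$, and maps $R_{2c}\ot V$ into $U$. Extend a basis of $U$ to a basis $\{x_i\}$ of $R_{2c+2}$. For $r\in I\cap R_n$ we get $r=-\sum x_iD_{\xi_i}(r)$, with every $D_{\xi_i}(r)$ in $I\cap R_{n+2c}$. If $x_i\notin U$ then $\xi_i$ has depth $\ge2c+1$, so $D_{\xi_i}(r)\in I\cap R_{n-1}$. Therefore
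$$I\cap R_n\subseteq UR_{n+2c}+R_{2c+2}(I\cap R_{n-1}),$$
and the first inclusion follows by induction. Reversing the tensor factors of $\nabla$ gives a connection on $R^{op}$ with the same $c$, which yields the second inclusion.

(iii) By (ii), $I$ is generated by its intersection with the finite dimensional space $R_{2c+2}$.
\end{proof}

\section{The Algebra at Infinity}

In this section $R$ has subexponential growth, and $e$ is an idempotent with $eR$ infinite dimensional. We choose $V$ to contain $e$.

\subsection{Operators of Finite Size}

The \textit{defects} of a linear map $f:R\to R$ are the elements $f(rv)-f(r)v$ with $r\in R$ and $v\in V$. We say that $f$ has \textbf{size} $\le s$ if $f(1)$ and all defects of $f$ lie in $R_s$. Let $\Q$ be the set of maps of finite size. These are the maps which commute with every right multiplication up to finite rank, so $\Q$ is an algebra. It contains $R$, all $D_\xi$ (which have size $\le c$), and the ideal $\Q_{fin}$ of all maps of finite rank. For $j\in\mathbb{Z}$ let
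$$\Q_j:=\{f\in\Q\mid f(R_n)\subseteq R_{n-j}\text{ for all large }n\}.$$
Then $\Q_i\Q_j\subseteq\Q_{i+j}$ and $\Q_{fin}\subseteq\Q_j$. Put $b:=2c+1$, and let $\Lambda$ be the vector space of maps of size $\le b$.

\begin{fact}\label{size}
(i) If $f$ has size $\le s$ then $f(R_n)\subseteq R_{n+s}$ for all $n$. If moreover $f(R_M)=0$, with $M\geq 0$, then $f\in\Q_{M-s}$.\\
(ii) Size is subadditive under composition.\\
(iii) If $h\in\Q_1$ then $1-h$ is invertible in $\Q_0/\Q_{fin}$.\\
(iv) Let $f\in\Q_j$. For all large $n$ we have $D_\xi fx\in\Lambda$ whenever $x\in R_{n+1}$ and $\xi$ has depth $\ge n-j$.
\end{fact}

\begin{proof}
Part (i) follows by induction from $f(R_{n+1})\subseteq f(R_n)V+R_s$. A defect of $fg$ is the sum of a defect of $f$ and the image under $f$ of a defect of $g$, which gives (ii).

(iii) Choose a basis of $R$ containing a basis of each $R_n$. After changing $h$ to 0 on finitely many basis vectors, $h$ strictly decreases length. Then $1-h$ has the inverse $\sum h^n$. This inverse preserves each $R_n$ and, like $1-h$, commutes with right multiplications up to finite rank.

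(iv) For large $n$ we have $f(x)\in R_{n+1-j}$, so $D_\xi f(x)\in R_b$ by (\ref{depth}). The defects of $fx$ are defects of $f$, and $D_\xi$ kills these when $n$ is large. So every defect of $D_\xi fx$ is a defect of $D_\xi$.
\end{proof}

Since $e\notin\Q_{fin}$, there is an ideal $\mathfrak{M}\supseteq\Q_{fin}$ of $\Q$ which is maximal subject to $e\notin\mathfrak{M}$. Let $T:=\Q/\mathfrak{M}$ and let $T_j$ be the image of $\Q_j$. We use the same letter for an element of $\Q$ and its image in $T$. Every nonzero ideal of $T$ contains $e$. By Fact \ref{size}(iii), $T_1$ lies in the Jacobson radical of $T_0$. Hence $e\notin T_1$, and $1-h$ is invertible for every square matrix $h$ over $T_1$.

By Fact \ref{size}(i), the restrictions of the elements of $\Lambda$ to $R_M$ form a finite dimensional space. The conditions defining $\Lambda$ involve finitely many values at a time, so $\Lambda$ is the inverse limit of these spaces. Thus $\Lambda$ is linearly compact: a decreasing sequence of cosets of open subspaces has nonempty intersection. The subspaces
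$$\Lambda_j:=\{\lambda\in\Lambda\mid\text{the image of $\lambda$ lies in }T_j\}$$
are open by Fact \ref{size}(i). In particular they have finite codimension.

\subsection{Comparison and Growth}

Let $1_s$ denote the identity matrix of size $s$. For $\lambda\in T$ let $\nu_m(\lambda)\in[0,\infty]$ be the infimum of the ratios $t/s$ for which there are matrices $\alpha,\beta$ over $T$ with
$$\lambda1_s\equiv\alpha\,(e1_t)\,\beta\pmod{T_m}.$$
Here $s\ge1$, $t\ge0$, and the congruence is entrywise. The function $\nu_m$ depends only on the class of $\lambda$ modulo $T_m$ and is unchanged by nonzero scalars. Passing to a common value of $s$ shows that it is subadditive. Also $\nu_m\le\nu_{m+1}$.

The next lemma is the only place in this section where the growth of $R$ is used.

\begin{lemma}\label{growth}
If $\nu_m(\lambda)=0$ for all $m$ then $\lambda=0$ in $T$.
\end{lemma}

\begin{proof}
Suppose $\lambda\neq0$. Then $e=\sum_{i=1}^rp_i\lambda q_i$ with $p_i\in eT$ and $q_i\in Te$. Choose $m$ so that all $p_iT_mq_i$ lie in $T_1$, and choose a congruence as above with $2rt<s$. Put $u:=rt$. We get $e1_s-h=\alpha'(e1_u)\beta'$, where $h$ is a matrix over $eTe\cap T_1$. Since $e1_s-h=(1-h)e1_s$, the matrix $e1_s$ itself factors through $e1_u$. So $u\geq 1$, and the upper left $2u\times2u$ block gives $\alpha_1,\alpha_2,\beta_1,\beta_2\in M_u(eTe)$ with
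$$\alpha_i\beta_j=\delta_{ij}\,e1_u.$$

Lift these to matrices over $\Q$ with entries of size $\le d$. For a word $w\in\{1,2\}^n$ let $\alpha_w:=\alpha_{w_n}\cdots\alpha_{w_1}$ and $\beta_w:=\beta_{w_1}\cdots\beta_{w_n}$. Their entries have size $\le dn$, and $\alpha_w\beta_{w'}=\delta_{ww'}e1_u$ over $T$.

Suppose that the entries of a linear combination $f=\sum c_w\alpha_w$ vanish on $R_{2dn+1}$. They then lie in $\Q_{dn+1}$ by Fact \ref{size}(i), so $f\beta_w$ is a matrix over $\Q_1$. Thus $c_we\in T_1$, and $c_w=0$ for every $w$. The restrictions of the $\alpha_w$ to $R_{2dn+1}$ are therefore linearly independent, so
$$2^n\le u^2(\dim R_{3dn+1})^2 .$$
This contradicts subexponential growth.
\end{proof}

From now on $m_0:=2c+5$.

\begin{lemma}\label{gap}
There are $m\ge m_0$ and $\epsilon>0$ such that every $\lambda\in\Lambda$ with $\nu_m(\lambda)<\epsilon$ lies in $\Lambda_{m_0}$.
\end{lemma}

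\begin{proof}
The subspaces $Z_m:=\{\lambda\in\Lambda\mid\nu_m(\lambda)=0\}$ decrease, and they are open since $Z_m\supseteq\Lambda_m$. Their images in $\Lambda/\Lambda_{m_0}$ stabilize. By linear compactness every element of the stable image comes from $\bigcap Z_m$, which lies in $\Lambda_{m_0}$ by Lemma \ref{growth}. So $Z_m\subseteq\Lambda_{m_0}$ for some $m\ge m_0$. Fix this $m$.

In the finite dimensional space $\Lambda/\Lambda_m$, the span of $\{\nu_m<\epsilon\}$ is the same for all small $\epsilon>0$. An element of this span is a linear combination of at most $\dim\Lambda/\Lambda_m$ elements on which $\nu_m$ is as small as we wish. Hence it has $\nu_m=0$.
\end{proof}

\subsection{Narrow Cuts}

\begin{lemma}\label{rank}
There is a constant $N_0$ with the following property. Let $\Phi$ be a matrix over $\Lambda$ which over $T$ has the form $\mathbf{y}e\mathbf{x}$, for a column $\mathbf{y}$ and a row $\mathbf{x}$. If $\varphi$ is a linear functional on $\Lambda/\Lambda_{m_0}$, then the scalar matrix $\varphi(\Phi)$ has rank at most $N_0$.
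\end{lemma}

\begin{proof}
Take $m$ and $\epsilon$ from Lemma \ref{gap}. Let $d:=\dim\Lambda/\Lambda_m$, fix an integer $s>1/\epsilon$, and put $N_0:=2d^2s$. We compute in $\Lambda/\Lambda_m$.

Suppose the rank exceeds $N_0$. We choose scalar rows $\alpha_i$ and scalar columns $\beta_i$, for $1\le i\le ds$, so that
$$\alpha_i\Phi\beta_l=0\ \text{ for } i\ne l,\qquad\varphi(\alpha_i\Phi\beta_i)\ne0 .$$
This can be done one $i$ at a time. Indeed, the first conditions confine $\alpha_i$ and $\beta_i$ to subspaces of codimension less than $d^2s$, and a bilinear form of rank greater than $2d^2s$ does not vanish on the product of two such subspaces.

Let $\lambda_i:=\alpha_i\Phi\beta_i$. Let $B_1$ index a maximal linearly independent subfamily of the $\lambda_i$, let $B_2$ index a maximal independent subfamily of the remaining ones, and so on up to $B_s$. Each $B_j$ has at most $d$ elements, so $B_s$ is nonempty. Pick $\lambda=\lambda_i$ with $i\in B_s$. For every $j\leq s$ we can write $\lambda=\sum_{l\in B_j}c_l\lambda_l$. Let $\alpha$ have $j$th row $\sum_{l\in B_j}c_l\alpha_l$ and let $\beta$ have $j$th column $\sum_{l\in B_j}\beta_l$. Then $\alpha\Phi\beta=\lambda1_s$, so $\nu_m(\lambda)\le1/s<\epsilon$. By Lemma \ref{gap} this contradicts $\varphi(\lambda)\ne0$.
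\end{proof}

\begin{proposition}\label{narrow}
Let $S:=eTe$ and $S_j:=S\cap T_j$.\\
(i) There is $d\geq 0$ such that $e\in S_{-n-d}S_n+S_1$ for all large $n$.\\
(ii) The dimensions of the spaces $S_j/S_{j+1}$, $j\in\mathbb{Z}$, are finite and bounded.
\end{proposition}

\begin{proof}
Fix finitely many elements of $\Lambda$, with images in $TeT$, which form a basis modulo $\Lambda_{m_0}$ for the space of all such elements. Call them \textit{basic}.

By Fact \ref{cut}(ii) we have $e=\mathbf{x}_{n+1}\Phi\,\mathbf{y}_n$ in $T$, where $\Phi:=\mathbf{y}_{n+1}e\,\mathbf{x}_n$. Since $e\in\Q_{-1}$, Fact \ref{size}(iv) shows that $\Phi$ is a matrix over $\Lambda$ for large $n$. Expand $\Phi$ modulo $\Lambda_{m_0}$ in the basic elements. By Lemma \ref{rank} each coefficient matrix is a sum of at most $N_0$ matrices of rank one. The entries of $\mathbf{x}_{n+1}$ lie in $T_{-n-2}$, those of $\mathbf{y}_n$ lie in $T_{n-2c}$, and $m_0-2c-2=3$. Hence there is $N$, independent of $n$, with
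\begin{equation}\label{en}
e\equiv E_n:=\sum_{i=1}^Nx_i\lambda_iD_{\xi_i}\pmod{T_3},
\end{equation}
where $x_i\in R_{n+2}$, the $\lambda_i$ are basic, and the $\xi_i$ have depth $\ge n$.

(i) Write each basic element, once and for all, as a sum of terms $peq$. Then $eE_ne$ is a sum of products $(ex_ipe)(eqD_{\xi_i}e)$, so it lies in $S_{-n-d'}S_{n-d'}$ for a constant $d'$. Also $e-eE_ne\in eT_3e\subseteq S_1$. Take $d:=2d'$.

(ii) Let $W$ be a finite dimensional subspace of $S_j$, and lift it linearly to $\Q_j$. Take $n$ large and put $n':=n+1-j$. By (\ref{en}), each $f=efe\in W$ is congruent modulo $T_{j+1}$ to
$$E_{n'}fE_n=\sum_{i,l=1}^Nx'_i\lambda'_i\,\big(D_{\xi'_i}fx_l\big)\,\lambda_lD_{\xi_l}.$$
The $N^2$ middle factors depend linearly on $f$, and they lie in $\Lambda$ by Fact \ref{size}(iv). The four outer factors lie in $T_{-n'-2}$, $T_{-b}$, $T_{-b}$ and $T_{n-2c}$, and these indices add up to $j-2b-2c-3$. So $f\in S_{j+1}$ whenever all the middle factors lie in $\Lambda_{2b+2c+4}$. Therefore
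$$\dim W/(W\cap S_{j+1})\le N^2\dim\Lambda/\Lambda_{2b+2c+4},$$
and this bound depends on neither $W$ nor $j$.
\end{proof}

\subsection{Laurent Series}

\begin{theorem}\label{laurent}
Let $R$ be smooth of subexponential growth and let $e$ be an idempotent with $eR$ infinite dimensional. Then there is a unital homomorphism $e\Q e\to M_k(\F((t)))$ for some $k\ge1$.
\end{theorem}

\begin{proof}
Replace $S$ by its completion $\varprojlim S/S_j$ and write 1 for its identity $e$. Proposition \ref{narrow} still holds, $1\notin S_1$, and $1+S_1$ consists of units. Let $L$ be a simple left $S$-module.

Let $0\ne y\in L$. For large $n$ we have $S_ny\ne S_{n+d+1}y$. Otherwise Proposition \ref{narrow}(i) would give
$$y\in S_{-n-d}S_{n+d+1}y+S_1y\subseteq S_1y,$$
so that a unit would kill $y$. Hence $\dim S_0y/S_ny\ge n/(d+1)-O(1)$.

Let $y_1,\dots,y_r\in L$ be independent over $End_S(L)$. By the density theorem there are $p_i\in S$ with $p_iy_l=\delta_{il}y_i$, and they all lie in some $S_{-u}$. The map $a\mapsto(ay_i)$ from $S_{-u}/S_n$ to $\bigoplus L/S_ny_i$ has image containing $\bigoplus S_0y_i/S_ny_i$. If $C$ is the bound in Proposition \ref{narrow}(ii), then $rn/(d+1)-O(1)\le C(n+u)$ for all large $n$, so $r\le C(d+1)$. Thus $\bar S:=S/Ann(L)$ is a matrix ring over a division ring.

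The closure of the maximal ideal $Ann(L)$ is a proper ideal, because $1+S_1$ consists of units. So $Ann(L)$ is closed, and $\bar S$ is complete and separated for the induced filtration. No $\bar S_n$ is zero, by Proposition \ref{narrow}(i).

Let $\varepsilon_{ij}$ be matrix units of $\bar S$. Take $0\ne h\in\bar S_n$, and choose $i,j$ with $\varepsilon_{1i}h\varepsilon_{j1}\ne0$. Then $t:=\sum_l\varepsilon_{li}h\varepsilon_{jl}$ is a unit, and it lies in $\bar S_1$ if $n$ is large. Power series in $t$ converge, so $\bar S$ is a left vector space over $\F((t))$. If $t^{-1}\in\bar S_{-v}$ then $\bar S_v\subseteq t\bar S_0$, so $\bar S_0/t\bar S_0$ is finite dimensional. By completeness $\bar S_0$ is a finitely generated $\F[[t]]$-module. Hence $\bar S=\bigcup t^{-n}\bar S_0$ has finite dimension $k$ over $\F((t))$. Right multiplication followed by transposition embeds $\bar S$ in $M_k(\F((t)))$.
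\end{proof}

\section{Smooth Algebras of Finite Gelfand-Kirillov Dimension}

\subsection{The Bottom Layer}

\begin{proposition}\label{PI}
If $R$ has subexponential growth then there is an idempotent $e\ne0$ such that $eRe$ is a domain satisfying a polynomial identity.
\end{proposition}

\begin{proof}
By Proposition \ref{idem}(iii) we can choose an idempotent $e\ne0$ with $ReR$ minimal. We claim that $eRe$ embeds in a matrix algebra over a field. This is clear if $eR$ is finite dimensional.

Otherwise let $0\ne a\in eRe$, and take $g$ and $p$ from Lemma \ref{inverse}(i). Then $ga=p$ in $\Q$, and $0\ne p=pe$. Minimality gives $e\in RpR\subseteq\Q a\Q$. So $a$ generates the unit ideal of $e\Q e$. Hence the homomorphism of Theorem \ref{laurent} is one-to-one on $eRe$, proving the claim.

In particular $eRe$ has no infinite family of nonzero orthogonal idempotents. Replace $e$ by a primitive idempotent of $eRe$ and apply Lemma \ref{inverse}(ii).
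\end{proof}

A corner of a finitely generated algebra need not be finitely generated. The following uniform version of Lemma \ref{inverse} takes care of this difficulty.

\begin{lemma}\label{uniform}
Let $e$ be an idempotent with $eRe$ a commutative domain, and let $a\in eRe$. There is $d$ such that, for all but finitely many $\mu\in\F$,
$$|y|\le|(a-\mu)y|+d\qquad\text{for all }y\in eR.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{inverse}(ii) to the element $a-te$ of the smooth $\F(t)$-algebra $R\ot\F(t)$. We get $g=z+\sum z_iD_{\xi_i}$ with $g((a-t)y)=y$ for $y\in eR$. Choose $d$ so that $z$ and the $z_i$ have length at most $d-2c$, and choose $m>|a-te|+d$.

Regard $\xi_i$ as an $\F$-linear map $R\ot V\to\F(t)$. Let $\xi_i'$ agree with $\xi_i$ on $R_{m-1}\ot V$ and vanish on a complement. Put $g':=z+\sum z_iD_{\xi'_i}$. Since $\xi_i-\xi_i'$ has depth $\ge m$, (\ref{depth}) gives
$$y-g'((a-t)y)\in R_{|y|-1}\ot\F(t)\qquad\text{for }0\ne y\in eR.$$
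The image of each $\xi'_i$ is finite dimensional over $\F$. So $z$, the $z_i$ and all values of the $\xi'_i$ have a common denominator in $\F[t]$. If $\mu$ is not one of its roots, we may set $t=\mu$ in the last formula. The specialization of $g'$ increases length by at most $d$, and the inequality follows.
\end{proof}

\begin{proposition}\label{curve}
If $e$ is an idempotent and $A:=eRe$ is a domain satisfying a polynomial identity, then $A$ is the coordinate ring of a point or of a smooth affine curve.
\end{proposition}

\begin{proof}
By Posner's theorem $A$ has a division ring of fractions $D$, which is finite dimensional over its center $K$. Multiply (\ref{res}) by $e$ on both sides and apply the exact functor $D\ot_A-\ot_AD$. This gives an exact sequence
$$0\to D\ot_Ae\Omega e\ot_AD\to(D\ot_AeR)\ot(Re\ot_AD)\to D\to0 .$$
The middle term is a free $D$-bimodule. The left term is a projective one, because $\Omega$ is a summand of $R\ot V\ot R$. Free $D$-bimodules are free over $K\ot K$, and $D$ is a direct sum of copies of the $K$-bimodule $K$. So $K$ has projective dimension at most 1 over $K\ot K$. Equivalently, the kernel $J$ of $K\ot K\to K$ is projective.

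Since $\F$ is algebraically closed, $K\ot K$ is a domain. Therefore $J$ is zero or invertible. In particular $J$ is generated by finitely many elements $z\ot1-1\ot z$. If $K_0$ is the field generated over $\F$ by these $z$, then $K\ot_{K_0}K=K$, so $K=K_0$. The space of K\"ahler differentials $J/J^2$ has dimension at most 1, so $K$ has transcendence degree at most 1. By Tsen's theorem $D=K$. If $K=\F$ we are done. Otherwise $K$ is the function field of a smooth projective curve $Y$.

Let $\mathfrak{a}$ be a finitely generated ideal of $A$. The right ideal $\mathfrak{a}R$ is projective and is a quotient of some $(eR)^n$, so it is a summand of $(eR)^n$. Hence $\mathfrak{a}=\mathfrak{a}Re$ is a summand of $A^n$. Thus $A$ is a Pr\"ufer domain, and so it is integrally closed. It follows that $A$ consists of the functions regular at all points of some subset $X$ of $Y$. It remains to show that $Y\setminus X$ is finite.

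Pick $a\in A\setminus\F$ and let $Y_0\supseteq X$ be the complement of its poles. Then $\F[Y_0]$ is a finitely generated $\F[a]$-module. Let $B\subseteq A$ be the $\F$-span of a finite generating set.

Let $p\in Y_0\setminus X$ and $\mu:=a(p)$. The space $B$ maps onto $\F[Y_0]/(a-\mu)$. By the Chinese remainder theorem there is $h\in B$ such that $y_p:=h/(a-\mu)$ has a pole at $p$ and no other pole on $Y_0$. The functions $y_p$ lie in $A$ and are linearly independent. By Lemma \ref{uniform}, all but finitely many of them lie in one $R_n$. Hence $Y_0\setminus X$ is finite.
\end{proof}

\subsection{Growth of a Point-Curve Series}

\begin{lemma}\label{linear}
If $A=eRe$ is the coordinate ring of a smooth affine curve $X$, then $\dim eR_ne=O(n)$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $A$. The map $a\mapsto e\nabla(a)e$ extends to a derivation
$$\delta:K\longrightarrow(K\ot_AeR\ot V)\ot(Re\ot_AK).$$
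Choose $K$-bases of the two factors. The coordinates of $\delta$ are derivations $K\to K\ot K$, and only finitely many are nonzero because $A$ is finitely generated.

Suppose all coordinates are inner. Then $\delta(a)=ay-ya$ for some $y$. So $e\ot e-\partial y$ is an element of the free bimodule $(K\ot_AeR)\ot(Re\ot_AK)$ which commutes with $K$. It is nonzero, since multiplication sends it to 1. This is impossible because $K\ot K$ is a domain and $K\ne\F$. So some coordinate $\delta'$ is not inner.

Let $a\in K\setminus\F$. From $\delta'(az)=\delta'(za)$ we get
$$(a\ot1-1\ot a)\,\delta'(z)=(z\ot1-1\ot z)\,\delta'(a)\qquad\text{for all }z\in K.$$
As $\delta'$ is not inner, $a\ot1-1\ot a$ does not divide $\delta'(a)$. So the image $\omega$ of $\delta'(a)$ in $K\ot_{\F(a)}K$ is nonzero, and $z\omega=\omega z$ for all $z$. The smallest $\F(a)$-subspace $W$ with $\omega\in W\ot_{\F(a)}K$ is then stable under $K$, so $W=K$. Thus $\delta'(a)$ is not a sum of fewer than $[K:\F(a)]$ pure tensors.

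Now let $a=ev_1\cdots v_ne$, with the $v_i$ in a fixed basis of $V$. By the Leibniz rule $\nabla a$, and hence $\delta'(a)$, is a sum of $O(n)$ pure tensors. So $a$ has $O(n)$ poles, counted with multiplicity. They all lie at the finitely many points at infinity of $X$, and such functions span a space of dimension $O(n)$.
\end{proof}

\begin{theorem}\label{main}
For a smooth algebra $R$ the following are equivalent:\\
(i) $R$ has finite Gelfand-Kirillov dimension.\\
(ii) $R$ has subexponential growth.\\
(iii) $R$ has a point-curve series.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii): Propositions \ref{PI} and \ref{curve} give $e_1$. Put $I_1:=Re_1R$. Suppose that $I_1,\dots,I_i$ have been constructed, that they are idempotent, and that $I_i\ne R$. Then $R/I_i$ is smooth by Proposition \ref{idem}(i) and has subexponential growth, so the same propositions give $e_{i+1}$ and $I_{i+1}$. The ideal $I_{i+1}$ is idempotent, since $I_{i+1}=I_{i+1}^2+I_i$ and $I_i=I_i^2$. The process stops by Proposition \ref{idem}(iii).

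(iii) $\Rightarrow$ (i): Let $e:=e_1$ and $I:=ReR$. By induction on the length of the series, $R/I$ has polynomial growth. So there are increasing subspaces $W_n\ni1$ of polynomially bounded dimension with $R_n=W_n+(I\cap R_n)$. By Proposition \ref{idem}(ii) there is a finite dimensional $U'\subseteq I$ such that, for $n\ge1$,
$$R_n\subseteq W_n+R_{(2c+2)n}U'R_{n-1}\quad\text{and}\quad R_n\subseteq W_n+R_{n-1}U'R_{(2c+2)n}.$$
Choose $d$ with $U'\subseteq R_deR_d$. Substituting each inclusion repeatedly into its own factor $R_{n-1}$, we find a constant $C$ with
$$R_n\subseteq W_n+R_{Cn^2}eR_dW_n\quad\text{and}\quad R_n\subseteq W_n+W_nR_deR_{Cn^2}.$$
The second inclusion gives $R_ne\subseteq W_nR_d\,(eR_{Cn^2}e)$. By Lemma \ref{linear}, or trivially if $eRe=\F$, it follows that $\dim R_ne$ is polynomially bounded. The first inclusion then bounds $\dim R_n$.
\end{proof}

\section{Simple Modules and Morita Invariants}

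\subsection{Simple Modules}

We use two standard facts about an idempotent $e$ of a ring $B$. The map $M\mapsto Me$ is a bijection from the isomorphism classes of simple $B$-modules with $Me\ne0$ to those of simple $eBe$-modules. The map $\mathfrak{p}\mapsto e\mathfrak{p}e$ is a bijection from the prime ideals not containing $e$ to the prime ideals of $eBe$.

\begin{theorem}\label{simples}
Let $R$ be a smooth algebra of subexponential growth, and let $X_1,\dots,X_m$ be the layers of a point-curve series of $R$.\\
(i) The isomorphism classes of simple $R$-modules correspond bijectively to the points of $X_1\sqcup\cdots\sqcup X_m$. The point of $X_i$ with maximal ideal $\mathfrak{m}$ corresponds to the unique simple quotient of
$$e_i(R/I_{i-1})\big/\mathfrak{m}(R/I_{i-1}).$$
(ii) Every simple module has endomorphism ring $\F$ and is determined by its annihilator. Every primitive quotient of $R$ has a minimal right ideal.\\
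(iii) The prime ideals which are not primitive correspond bijectively to the layers which are curves.
\end{theorem}

\begin{proof}
For a simple module $M$ there is a unique $i$ with $MI_{i-1}=0$ and $Me_i\ne0$. Likewise, a prime ideal contains $I_{i-1}$ but not $I_i$ for a unique $i$. Apply the two facts to $B:=R/I_{i-1}$ and $e:=e_i$. Simple modules then correspond to the maximal ideals of the rings $\F[X_i]$, and prime ideals correspond to their prime ideals.

A simple $B$-module $M$ is a quotient of $eB/\mathfrak{m}B$ exactly when $Me\cong\F[X_i]/\mathfrak{m}$, which gives (i). In that case $e\,Ann(M)\,e=\mathfrak{m}$. So $M$ is determined by its annihilator, and the primes which are not primitive come from the zero ideals of the curves. This proves (iii).

Finally, $M$ is generated by the one dimensional space $Me$, so $End(M)=\F$. In the prime ring $B/Ann(M)$ the corner of $e$ is $\F$, so $e$ generates a minimal right ideal.
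\end{proof}

For the series of Example \ref{lpa} this is the classification in \cite{ar} and \cite[Section 4]{ko}, over an algebraically closed field.

\begin{corollary}
A simple smooth algebra either is isomorphic to some $M_n(\F)$ or has exponential growth.
\end{corollary}

\begin{proof}
If the growth is subexponential then the series has length one, and $R$ is Morita equivalent to $\F[X_1]$. This ring is simple only when $X_1$ is a point.
\end{proof}

\begin{remark}
Smoothness cannot be weakened to heredity: in characteristic 0 the first Weyl algebra is hereditary and simple, and it has Gelfand-Kirillov dimension 2. Finite generation cannot be dropped either, since the field $\F(x)$ is formally smooth.
\end{remark}

\subsection{Morita Invariants}

An algebra usually has several point-curve series, and the simple modules belonging to a given curve may depend on the series. The layers do not.

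\begin{theorem}\label{JH}
Any two point-curve series of an algebra have the same layers, up to order and isomorphism. Hence the number of points and the list of curves of a smooth algebra of finite Gelfand-Kirillov dimension are invariant under $\F$-linear Morita equivalence.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{simples} uses only the series. So the curves of both series are indexed by the non-primitive prime ideals $\mathfrak{p}$. Fix $\mathfrak{p}$, let $X$ and $X'$ be its two curves, and let $e,e'$ be the images of the corresponding idempotents in $B:=R/\mathfrak{p}$. Then $A:=eBe=\F[X]$ and $A':=e'Be'=\F[X']$.

Since $B$ is prime, there are $x\in eBe'$ and $y\in e'Be$ with $xy\ne0$. Also $yx\neq 0$, because $(xy)^2\neq 0$. Define
$$\phi:A'\to Frac(A),\quad\phi(a'):=\frac{xa'y}{xy},\qquad\quad\psi:A\to Frac(A'),\quad\psi(a):=\frac{yax}{yx}.$$
As $A'$ is commutative we have $(xa'y)(xb'y)=(xa'b'y)(xy)$, so $\phi$ is an algebra homomorphism. Its image lies in the finitely generated module $(xy)^{-1}A$. It is therefore integral over $A$, and so it lies in $A$. In the same way $\psi$ maps $A$ into $A'$. Now
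$$\psi(\phi(a'))(yx)^2=y\,\phi(a')\,xy\,x=y(xa'y)x=a'(yx)^2 ,$$
so $\psi\phi=id$. By symmetry $\phi$ is an isomorphism, and $X\cong X'$.

The simple modules belonging to $X$ are the simple $B$-modules with $Me\ne0$, and similarly for $X'$. Since $Me$ and $Me'$ have dimension at most one, $Mxy\ne0$ if and only if $Myx\ne0$. Thus the open sets $\{xy\ne0\}\subseteq X$ and $\{yx\ne0\}\subseteq X'$ label the same simple modules. Their complements have the same finite number of points, because $\phi(yx)=xy$. Remove the modules labelled by these open sets, for all $\mathfrak{p}$. Finitely many simple modules remain, and counting them with each series shows that the two series have the same number of points.

Finally, two Morita equivalent algebras are full corners of one algebra. A point-curve series of a full corner generates a series of the whole algebra with the same idempotents and the same layers.
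\end{proof}

For $L(\Gamma)$ these invariants are the numbers of sinks and cycles, whose invariance is part of \cite[Section 5]{ko}. Theorem \ref{JH} also shows that the algebra of Example \ref{toeplitz} is not Morita equivalent to the Leavitt path algebra of a finite digraph unless $X\setminus\{p\}\cong\mathbb{A}^1\setminus\{0\}$.

The layers are not a complete Morita invariant. A loop joined to a sink by $n\geq 1$ arrows gives the same layers for every $n$, while $n$ is a Morita invariant by \cite{ko}. We have not classified the ways in which given points and curves can be glued into a smooth algebra. By Theorem \ref{main}, that problem is what remains of the Morita classification of smooth algebras of finite Gelfand-Kirillov dimension.

\begin{thebibliography}{99}
\bibitem{aa} G. Abrams, G. Aranda Pino, \textit{The Leavitt path algebra of a graph}, J. Algebra 293 (2005).
\bibitem{aajz12} A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, \textit{Leavitt path algebras of finite Gelfand-Kirillov dimension}, J. Algebra Appl. 11 (2012); arXiv:1204.5258.
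\bibitem{aajz13} A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, \textit{Structure of Leavitt path algebras of polynomial growth}, Proc. Natl. Acad. Sci. USA 110 (2013); arXiv:1401.2140.
\bibitem{amp} P. Ara, M. A. Moreno, E. Pardo, \textit{Nonstable K-theory for graph algebras}, Algebr. Represent. Theory 10 (2007).
\bibitem{ar} P. Ara, K. M. Rangaswamy, \textit{Finitely presented simple modules over Leavitt path algebras}, J. Algebra 417 (2014).
\bibitem{cu} J. Cuntz, \textit{Dimension functions on simple $C^*$-algebras}, Math. Ann. 233 (1978).
\bibitem{cq} J. Cuntz, D. Quillen, \textit{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995).
\bibitem{du} M. J. Dunwoody, \textit{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. 38 (1979).
\bibitem{ef} A. I. Efimov, \textit{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.
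\bibitem{es} G. Elek, A. Y. Samet-Vaillant, \textit{The ends of algebras}, arXiv:math/0504227.
\bibitem{ko} A. Ko\c{c}, M. \"Ozayd\i n, \textit{Classification of Leavitt path algebras with Gelfand-Kirillov dimension $<4$ up to Morita equivalence}, arXiv:2208.06357.
\bibitem{kr} M. Kontsevich, A. Rosenberg, \textit{Noncommutative smooth spaces}, arXiv:math/9812158.
\bibitem{lb} L. Le Bruyn, \textit{Qurves and quivers}, J. Algebra 290 (2005).
\bibitem{pr} R. Preusser, \textit{Weighted Leavitt path algebras of finite Gelfand-Kirillov dimension}, arXiv:1804.09287.
\bibitem{sch} W. F. Schelter, \textit{Smooth algebras}, J. Algebra 103 (1986).
\bibitem{ssw} L. W. Small, J. T. Stafford, R. B. Warfield, \textit{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985).
\bibitem{st} J. R. Stallings, \textit{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968).
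\end{thebibliography}

\end{document}
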